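# Tunneling along a magnetic edge: exact reduction to a Hill equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiclassical magnetic Laplacian in the plane when the field equals $1$ inside a smooth closed curve and $a\in[-1,0)$ outside. For every such curve, the eigenvalues below any fixed fraction of the lowest Landau level are given exactly by a Hill equation on the curve. They have multiplicity at most two, and their crossings obey a flux condition. For $a>-1$ we deduce a tunneling formula with a relative error and an explicit phase. It allows any number of resonant curvature wells, degenerate wells and highly excited states, and it needs no symmetry.

## 1. Introduction

We consider the min-max values $\lambda_1(h)\le\lambda_2(h)\le\cdots$ of the operator
$$\mathcal P_h=(ih\nabla+\mathbf A)^2,\qquad \operatorname{curl}\mathbf A=\mathbf 1_{\Omega_1}+a\mathbf 1_{\Omega_2},$$
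in $L^2(\mathbb R^2)$, as $h\to0_+$. Here $-1\le a<0$, and $\Omega_1,\Omega_2$ are the interior and the exterior of a $C^\infty$ Jordan curve $\Gamma$, the magnetic edge. The spectrum below $|a|h$ is discrete.

States of low energy live near $\Gamma$. When $a>-1$, they are further attracted by the points of maximal curvature [AK, AHK]. These points act like the wells of a Schrödinger operator, for which tunneling is described by the theory of Helffer and Sjöstrand [HS]. The first tunneling formula of this geometric kind is due to Bonnaillie-Noël, Hérau and Raymond [BHR], for the magnetic Neumann Laplacian. Fournais, Helffer and Kachmar obtained its counterpart for $\mathcal P_h$ [FHK, Thm. 3.4]. Assuming that the curvature has exactly two maxima, non-degenerate and exchanged by a reflection, they proved
$$\lambda_2(h)-\lambda_1(h)=2|w_a(h)|+o\big(h^{13/8}e^{-\mathsf S/h^{1/4}}\big),\tag{1.1}$$
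where $\mathsf S$ is an Agmon distance and $w_a(h)$ is a sum of two oscillating terms.

Later work went in two directions. Helffer, Kachmar and Sundqvist [HKS] treated a smoothed equilateral triangle and found infinitely many crossings of $\lambda_1$ and $\lambda_2$. Fournais, Helffer, Kachmar and Raymond [FHKR] treated arbitrary edges and all eigenvalues below $Eh$, $E<|a|$, by means of an effective pseudodifferential operator. Their error is $o(h^2)$, so it does not detect tunneling. The same is true of the related reduction in [FLRV]. For tunneling in smooth fields, see [Ab, FGMR]. To our knowledge, the known tunneling formulas for $\mathcal P_h$ all concern ground states of non-degenerate wells exchanged by a symmetry.

Informally, our main result (Theorem 2.1) says that for every edge, $hz$ is an eigenvalue of $\mathcal P_h$ if and only if
$$-h\,y''+W(s,z)y=0,\qquad y(s+|\Gamma|)=e^{-i\Phi(z)}y(s)\tag{1.2}$$
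has a non-zero solution. The functions $W$ and $\Phi$ are real and have complete expansions in $h^{1/2}$. The equivalence has no remainder and preserves multiplicities and labels. It has three consequences.

- The crossings found in [HKS] occur for every edge with a rotational symmetry, with no assumption on the curvature (Corollary 2.2).
- The gaps created by $N$ resonant wells are those of an $N\times N$ matrix, up to a factor $1+o(1)$. The wells may be degenerate or even circular arcs, and the quantum numbers may be of order $h^{-1/4}$ (Theorem 2.4).
- Formula (1.1) extends to all these doublets. In its original setting the remainder improves by a factor $h^{1/4}$, and the phase is given in closed form (Corollary 2.5).

Here is why (1.2) is exact. Along a flat edge, at energy $hz$, only two tangential momenta are real or nearly real. All other modes grow or decay on the scale $h^{1/2}$. Hence the solutions of slower growth form a two-dimensional space, and this persists when the edge is bent. Such a space is the solution space of a second order differential equation, which can be made real because the current is conserved.

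This argument is a linear, non-autonomous version of the center manifold reduction of Faye and Scheel for nonlocal equations [FS]. The conserved form is analogous to the symplectic form of Bakker and Scheel [BS]. We also use the Birman–Schwinger principle, the Combes–Thomas argument [CT], and the idea of an interaction matrix [HS], studied on the circle with flux in [BHR2].

### Organisation

Section 2 recalls the flat model and states the results. Section 3 reduces the problem to an integral equation on $\Gamma$, and Section 4 turns that equation into (1.2). Section 5 contains a stability estimate for one well. Section 6 proves the tunneling formulas, and Section 7 lists what remains open. Two coefficients are computed in the appendix.

## 2. Magnetic steps

### 2.1. The flat edge

Let $b_a=\mathbf 1_{\mathbb R_+}+a\mathbf 1_{\mathbb R_-}$ and
$$\mathfrak h_a[\xi]=-\partial_\tau^2+(\xi+b_a(\tau)\tau)^2\quad\text{in }L^2(\mathbb R).$$
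Denote by $\mu_a(\xi)$ its lowest eigenvalue and by $\phi_\xi>0$ the normalized ground state. We use the following facts from [HPRS, AK], collected in [FHKR, §§1.3, 2.2].

The function $\mu_a$ is analytic, tends to $+\infty$ at $+\infty$, and tends to $|a|$ at $-\infty$. Its only critical point $\zeta_a$ is a non-degenerate minimum, with value $\beta_a\in(0,|a|)$. Put
$$c_2=\tfrac12\mu_a''(\zeta_a)>0,\qquad c_3=\tfrac16\mu_a'''(\zeta_a),$$
$$m_a(\xi)=\int_{\mathbb R}\frac{(\xi+b_a\tau)^3-\xi^2(\xi+b_a\tau)}{b_a}\,\phi_\xi^2\,d\tau .$$
Then $M_3:=m_a(\zeta_a)$ is the moment $M_3(a)$ of [AK]. It is negative for $-1<a<0$ and vanishes for $a=-1$.

### 2.2. Curved edge and exact quantization

Parametrize $\Gamma$ counterclockwise by arc length $s\in\mathbb R/2L\mathbb Z$, and let $k(s)$ be the curvature, so that $\int k\,ds=2\pi$. We write $\hbar=h^{1/2}$ and $\varepsilon=h^{1/4}$.

**Theorem 2.1.** *Let $a\in[-1,0)$ and $E\in(\beta_a,|a|)$. There is an interval $Z=[E_-,E]$ with $E_-<\beta_a$ and, for small $h$, there are smooth real functions $W(s,z)$ and $\Phi(z)$, defined for $s\in\mathbb R/2L\mathbb Z$ and $z\in Z$ and continuous in $h$, with the following properties. Let $\nu_1(z)\le\nu_2(z)\le\cdots$ be the eigenvalues of*
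$$H(z)=-\hbar^2\partial_s^2+W(s,z),\qquad y(s+2L)=e^{-i\Phi(z)}y(s).$$

*(i) We have $\lambda_1(h)>hE_-$. For all $n\ge1$ and $z\in Z$, the numbers $\lambda_n(h)-hz$ and $\nu_n(z)$ have the same sign. In particular they vanish together.*

*(ii) $W$ and $\hbar(\Phi-|\Omega_1|/h)$ have complete expansions in powers of $\hbar$, valid with all derivatives. They begin with*
$$\begin{aligned}W&=W_0(z)+\hbar W_1(z)k(s)+\hbar^2W_2(z)k(s)^2+O(\hbar^3),\\ \Phi&=\frac{|\Omega_1|}{h}+\frac{2L\theta_0(z)}{\hbar}+2\pi\theta_1(z)+O(\hbar).\end{aligned}\tag{2.1}$$
*The functions $W_j,\theta_j$ do not depend on $\Gamma$. At $z=\beta_a$,*
$$W_0=0,\qquad W_0'=-\frac1{c_2},\qquad\theta_0=\zeta_a,\qquad\theta_0'=-\frac{c_3}{2c_2^2},\tag{2.2}$$
$$W_1=\frac{M_3}{c_2},\qquad\theta_1=\frac{c_3M_3}{2c_2^2}-\frac{m_a'(\zeta_a)}{2c_2}.\tag{2.3}$$

*(iii) $W(\cdot,z)$ is invariant under every isometry of the plane that preserves $\Gamma$.*

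**Corollary 2.2.** *For small $h$, every eigenvalue $\lambda_n(h)\le Eh$ has multiplicity at most two, and $\lambda_n(h)=\lambda_{n+1}(h)$ implies*
$$\Phi(\lambda_n(h)/h)\in n\pi+2\pi\mathbb Z.\tag{2.4}$$
*If $\Gamma$ is invariant under a rotation of angle $2\pi/N$ and $N$ does not divide $n$, then (2.4) is also sufficient. For each such $n$, both $\lambda_n=\lambda_{n+1}$ and $\lambda_n<\lambda_{n+1}$ occur for arbitrarily small $h$.*

### 2.3. Several wells and tunneling

Let now $-1<a<0$. As in [FHK], the effective potential is
$$V(s)=\frac{M_3}{c_2}\big(k(s)-k_{\max}\big)\ge0 .$$

**Assumption 2.3.** There are $\mathsf e_*>0$, $N\ge2$ and points $\sigma_0<\dots<\sigma_N=\sigma_0+2L$ such that, in each cell $I_j=[\sigma_{j-1},\sigma_j]$:

1. $\{V\le\mathsf e_*\}$ is an interval contained in the interior of $I_j$;
2. $\{V=0\}$ is a point or a non-empty interval, and $V$ is convex near it;
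3. $V'\ne0$ wherever $0<V\le\mathsf e_*$.

This holds for small $\mathsf e_*$ whenever $k$ has $N\ge2$ global maxima, all of finite order. It therefore covers every analytic edge, other than a circle, with several global maxima of the curvature. For an ellipse, any $\mathsf e_*<\max V$ is allowed.

Let $\mathfrak L_j$ be the Neumann realization of $-\varepsilon^2\partial_s^2+V$ on $I_j$. Choose integers $n_j\ge1$, which may depend on $h$. Let $\mathsf e_j$ be the $n_j$-th eigenvalue of $\mathfrak L_j$ and $u_j$ a real normalized eigenfunction. All these objects are extended periodically in $j$. We call the levels *resonant* if, for a fixed $C_0$,
$$\mathsf e_j\le\mathsf e_*\quad\text{and}\quad|\mathsf e_j-\mathsf e_1|\le C_0\,\varepsilon^2\mathsf e_1\qquad(1\le j\le N).\tag{2.5}$$
The couplings and the phase are
$$w_j=\frac\varepsilon2\sqrt{V(\sigma_j)-\mathsf e_1}\;u_j(\sigma_j)u_{j+1}(\sigma_j),$$
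$$f_a=\frac{|\Omega_1|}{2Lh}+\frac{\zeta_a}{h^{1/2}}-\alpha_a-\frac{c_3\mathsf e_1}{2c_2},\qquad \alpha_a=\frac{c_3M_3}{2c_2^2}\Big(k_{\max}-\frac\pi L\Big)+\frac{\pi\,m_a'(\zeta_a)}{2Lc_2}.$$
Finally, set
$$m_0=\sum_{j=1}^N(n_j-1),\qquad\delta=\varepsilon\log^2\big(1+\max_jn_j\big).$$
Since $n_j=O(1/\varepsilon)$, we always have $\delta=O(h^{1/4}\log^2h)$. For bounded $n_j$ we have $\delta=O(h^{1/4})$.

**Theorem 2.4.** *Suppose Assumption 2.3 holds. The following estimates are uniform over all levels satisfying (2.5). For $1\le i\le N$,*
$$\lambda_{m_0+i}(h)=\beta_ah+(M_3k_{\max}+c_2\mathsf e_1)h^{3/2}+O(h^2).$$
*For $1\le i<N$,*
$$\lambda_{m_0+i+1}(h)-\lambda_{m_0+i}(h)=c_2h^{3/2}\big(\lambda_{i+1}(\mathsf M)-\lambda_i(\mathsf M)\big)\big(1+O(\delta)\big),\tag{2.6}$$
*where $\mathsf M$ is a Hermitian matrix, depending on $i$ and $h$, of the form*
$$(\mathsf My)_j=d_jy_j-\tilde w_je^{-i\Phi/N}y_{j+1}-\tilde w_{j-1}e^{i\Phi/N}y_{j-1},\qquad j\in\mathbb Z/N\mathbb Z.\tag{2.7}$$
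*The numbers $d_j,\tilde w_j$ are real, and*
$$d_j=O(\varepsilon^2\mathsf e_1),\qquad\tilde w_j=w_j(1+O(\delta)),\qquad\Phi=\Phi(\lambda_{m_0+i}(h)/h)=2Lf_a+O(h^{1/2}).$$
*If a rotation of $\Gamma$ permutes the cells and the $u_j$ cyclically, then $d_j$ and $\tilde w_j$ do not depend on $j$. If $N=2$ and a reflection of $\Gamma$ exchanges the cells and the $u_j$, then $d_1=d_2$.*

The detunings $d_j$ are defined in terms of $W$ in Section 6.2. Without symmetry they may dominate the couplings.

### 2.4. Two wells

**Corollary 2.5.** *Let $N=2$ in Theorem 2.4.*

*(a) Without any symmetry,*
$$\lambda_{m_0+2}-\lambda_{m_0+1}\ge2c_2h^{3/2}\Big(\big|w_1e^{-iLf_a}+w_2e^{iLf_a}\big|-C\delta\,(|w_1|+|w_2|)\Big).$$

*(b) Suppose that $\Gamma$ has the reflection symmetry $s\mapsto-s$ and that the cells are $[-L,0]$ and $[0,L]$. Take $n_1=n_2=n$ and $u_2(s)=u_1(-s)$. Then, uniformly for all $n$ with $\mathsf e_1\le\mathsf e_*$,*
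$$\lambda_{2n}-\lambda_{2n-1}=2c_2h^{3/2}\big|\hat w_1e^{-i\Phi/2}+\hat w_2e^{i\Phi/2}\big|,\qquad\hat w_j=w_j(1+O(\delta)),$$
*with real $\hat w_j$ and with $\Phi=\Phi(\lambda_{2n-1}/h)$.*

*(c) Suppose in addition that the wells are two non-degenerate points $\pm s_*$, $0<s_*<L$. Put $g_a=(V''(s_*)/2)^{1/2}$, $J_1=[-s_*,0]$, $J_2=[s_*,L]$, and*
$$\mathsf S_j=2\int_{J_j}\sqrt V\,ds,\qquad\Lambda_j=\sqrt{V(\sigma_j)}\,\exp\Big(-\int_{J_j}\frac{(\sqrt V)'-g_a}{\sqrt V}\,ds\Big).$$
*Then, for fixed $n$,*
$$w_j=2\sqrt{\frac{g_a\varepsilon}\pi}\;\frac{\Lambda_j}{(n-1)!}\Big(\frac{2\Lambda_j^2}{g_a\varepsilon}\Big)^{n-1}e^{-\mathsf S_j/\varepsilon}\big(1+O(\varepsilon)\big).\tag{2.8}$$

For $n=1$, parts (b) and (c) give (1.1) with remainder $O(h^{15/8}e^{-\mathsf S/h^{1/4}})$, where $\mathsf S=\min(\mathsf S_1,\mathsf S_2)$. The $\Lambda_j$ are the prefactors of [FHK], written with the sign of $g_a$ for which the integrals converge. Part (b) has no additive remainder, so it stays valid where the two terms cancel.

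## 3. Reduction to the edge

### 3.1. Coordinates and expansions

Dilate the plane by $1/\hbar$. Let $\mathfrak q$ be the quadratic form into which that of $h^{-1}\mathcal P_h$ is transformed. Let $\mathcal V$ be its domain, with $\|u\|_{\mathcal V}^2=\mathfrak q(u)+\|u\|^2$. The dilated edge has length $\ell=2L/\hbar$.

Near the edge we use $x=s/\hbar$ and the signed distance $\tau$, positive inside, with $|\tau|<c/\hbar$. After a change of gauge [FH, App. F], $u$ is represented there by a function $v$ such that
$$v(x+\ell,\tau)=e^{-iF}v(x,\tau),\qquad F=|\Omega_1|/h.\tag{3.1}$$
The measure is $\mathfrak a\,dx\,d\tau$ with $\mathfrak a=1-\hbar k(\hbar x)\tau$, and the density of $\mathfrak q$ is
$$|\partial_\tau v|^2+\mathfrak a^{-2}\big|\big(D_x+b_a\tau-\tfrac\hbar2k(\hbar x)b_a\tau^2\big)v\big|^2,\qquad D_x=-i\partial_x.\tag{3.2}$$
Functions of $x$ satisfying (3.1) are called *twisted*. They are measured in $L^2(0,\ell)$. The *flat* objects are those obtained on $\mathbb R^2$ with $k=0$.

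An $\hbar$-dependent smooth function $G(s,z)$, $2L$-periodic in $s$, is *admissible* if $G\sim\sum_j\hbar^jG_j$ with all derivatives and each $G_j$ is a polynomial of weight $j$ in $k(s),k'(s),\dots$. Here $k^{(i)}$ has weight $i+1$, and the coefficients must not depend on $\Gamma$.

A kernel $R(x,x')$ is admissible if the same holds for $R(s/\hbar+y,s/\hbar)$, all estimates carrying a factor $e^{-c|y|}$ with a fixed $c>0$. Admissibility of functions is preserved by products, by $\hbar\partial_s$, and by composition with functions analytic near the leading term.

It is enough to prove such an expansion in the sup norm, provided each derivative is $O(\hbar^{-M}e^{-c|y|})$ for some $M$ and the coefficients and their derivatives are $O(e^{-c|y|})$. Indeed, apply $\|\partial^\alpha r\|_\infty^2\le C\|r\|_\infty\|r\|_{C^{2|\alpha|}}$ on unit boxes to a remainder $r$ of high order. This only halves $c$.

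### 3.2. A Birman–Schwinger operator

On functions vanishing at $\tau=0$, the form of $\mathfrak h_a[\xi]$ is at least $|a|$, by comparison with two harmonic oscillators. Hence, for $z<|a|$,
$$\mathsf d(\xi,z)=\min_{\phi(0)=1}\int_{\mathbb R}\Big(|\phi'|^2+\big((\xi+b_a\tau)^2-z\big)|\phi|^2\Big)d\tau$$
is finite and analytic. It has the sign of $\mu_a(\xi)-z$, and $\partial_z\mathsf d<0$. So $\mathsf d$ is the product of $\mu_a(\xi)-z$ and a positive analytic function.

Fix $E'\in(E,|a|)$. The set $\{\mu_a\le E'\}$ is compact. Taking a large multiple of a narrow bump, we find a real even $g\in C_c^\infty(\mathbb R)$ with $\mathsf d(\xi,E')+\hat g(\xi)^2>0$ for all real $\xi$. Define
$$Tu=g*v(\cdot,0),\qquad Q_z(u)=\mathfrak q(u)+\|Tu\|^2-z\|u\|^2,$$
and let $\mathcal Q_z:\mathcal V\to\mathcal V^*$ be the operator associated with $Q_z$. By Fourier transform in $x$, the flat form $Q_{E'}$ is non-negative.

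**Lemma 3.1.** *For small $\hbar$ and $z\in[0,E]$, we have $Q_z(u)\ge c\|u\|_{\mathcal V}^2$. There is $c_0>0$ such that $e^\varphi\mathcal Q_z^{-1}e^{-\varphi}:\mathcal V^*\to\mathcal V$ is bounded uniformly over all bounded $c_0$-Lipschitz functions $\varphi$. Both statements also hold in the flat case. Moreover $\lambda_1(h)\ge h(\beta_a-C\hbar^{1/2})$.*

*Proof.* Take a partition $\sum\chi_i^2=1$ subordinate to discs of radius $\hbar^{-1/4}$, with $\sum|\nabla\chi_i|^2\le C\hbar^{1/2}$. The IMS formula gives $\mathfrak q(u)=\sum\mathfrak q(\chi_iu)+O(\hbar^{1/2})\|u\|^2$.

Similarly $\|Tu\|^2=\sum\|T\chi_iu\|^2+O(\hbar^{1/2})\|u\|_{\mathcal V}^2$. Indeed, $g$ has compact support, $\sum\chi_i(x)\chi_i(x')=1+O(\hbar^{1/2}|x-x'|^2)$, and the trace on the edge is uniformly bounded on $\mathcal V$.

If a disc misses the edge, then $\mathfrak q(\chi_iu)\ge|a|\|\chi_iu\|^2$. Otherwise $\hbar\tau^2=O(\hbar^{1/2})$ on the disc, and the forms differ from the flat ones by $O(\hbar^{1/2})\|\chi_iu\|_{\mathcal V}^2$. Summing, we get
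$$\mathfrak q(u)+\|Tu\|^2\ge E'\|u\|^2-C\hbar^{1/2}\|u\|_{\mathcal V}^2 .$$
This gives coercivity, since $E<E'$. The same argument without $T$ gives the bound on $\lambda_1$.

Conjugation by $e^\varphi$ changes $Q_z$ by $O(c_0)\|u\|_{\mathcal V}^2$. For small $c_0$, the weighted bound follows from the Lax–Milgram theorem. ∎

Set $K=T\mathcal Q_z^{-1}T^*$. The eigenvalue equation reads $\mathcal Q_zu=T^*Tu$. Therefore $u\mapsto Tu$ is an isomorphism
$$\ker(\mathcal P_h-hz)\simeq\ker(1-K).\tag{3.3}$$

### 3.3. The kernel

Let $t_{x'}\in\mathcal V^*$ be the functional $u\mapsto\overline{Tu(x')}$. The kernel of $K$ is $K(x,x')=(T\mathcal Q_z^{-1}t_{x'})(x)$. It is Hermitian and twisted in $x$.

Derivatives in $x,x'$ fall on $g$, and derivatives in $z$ produce more factors $\mathcal Q_z^{-1}$. Chords and arcs of $\Gamma$ have comparable lengths, so Lemma 3.1 gives
$$|\partial^\alpha_{x,x',z}K(x,x')|\le C_\alpha e^{-c\operatorname{dist}(x-x',\ell\mathbb Z)}.\tag{3.4}$$
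Choose an even $\chi\in C_c^\infty((-\frac34,\frac34))$ with $\sum_{j\in\mathbb Z}\chi(\cdot+j)=1$, and put
$$\tilde K(x,x')=\chi\big((x-x')/\ell\big)K(x,x').$$
If $f$ is twisted, then $K(x,x')f(x')$ is $\ell$-periodic in $x'$. Hence $\int_{\mathbb R}\tilde K(x,x')f(x')\,dx'=Kf(x)$. This lifts the problem to the line without any error.

**Lemma 3.2.** *The kernel $\tilde K$ is Hermitian and admissible. Its leading term is the convolution kernel $K_0$ with symbol $\hat K_0=\hat g^2/(\mathsf d+\hat g^2)$.*

*Proof.* Fix $x'=s/\hbar$ and write $x=x'+y$. Taylor expansion of (3.2) and of the measure gives $\mathcal Q_z\sim\sum_j\hbar^j\mathcal Q^{(j)}$, where $\mathcal Q^{(0)}$ is the flat operator.

For $j\ge1$, the form of $\mathcal Q^{(j)}$ is quadratic in $v$, $\partial_\tau v$ and $(D_y+b_a\tau)v$. Its coefficients are polynomials in $(y,\tau)$ on each half-plane, and have weight $j$ in the derivatives of $k$ at $s$. The remainder of order $n$ has the same form, with coefficients bounded by $\hbar^n$ times a polynomial.

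In the flat plane, solve successively
$$\mathcal Q^{(0)}U_0=t_0,\qquad\mathcal Q^{(0)}U_n=-\sum_{j=1}^n\mathcal Q^{(j)}U_{n-j}.$$
By Lemma 3.1, each $U_n$ and its $z$-derivatives decay exponentially in the flat form norm, at any rate below $c_0$.

Cut off $\sum_{j<n}\hbar^jU_j$ at distance $c/\hbar$ from the origin and regard the result $U$ as an element of $\mathcal V$. The decay absorbs all polynomial factors and the cutoff errors, so $\mathcal Q_zU-t_{x'}=O(\hbar^n)$ in $\mathcal V^*$. By coercivity,
$$\tilde K(x'+y,x')=\sum_{j<n}\hbar^j\big(g*U_j(\cdot,0)\big)(y)+O(\hbar^n)$$
uniformly. For $|y|\ge c/\hbar$, both the kernel and the sum are $O(\hbar^\infty)$.

By (3.4), all derivatives of $\tilde K$ are $O(e^{-c|y|})$, and a derivative in $s$ costs $\hbar^{-1}$. The interpolation remark of Section 3.1 gives admissibility. The formula for $\hat K_0$ follows by Fourier transform. ∎

The kernel $K$ is continuous in $\hbar$. Indeed, in the original variables the coefficients of $Q_z$ are continuous in $\hbar$. By coercivity, any local weak limit of the solutions solves the limit problem, whose solution is unique. With (3.4), this gives continuity in the weighted norms above, and all later steps preserve it.

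## 4. Reduction to a Hill equation

### 4.1. Factorization

For $z\in(\beta_a,E]$, let $\xi_-<\xi_+$ be the solutions of $\mu_a(\xi)=z$. Put
$$\theta_0=\tfrac12(\xi_++\xi_-),\qquad W_0=-\tfrac14(\xi_+-\xi_-)^2,\qquad\mathsf p(\xi,z)=(\xi-\theta_0)^2+W_0 .$$
Since $\mu_a-\beta_a$ is the square of an analytic diffeomorphism, $\theta_0$ and $W_0$ extend analytically across $\beta_a$. Taylor's formula gives (2.2).

We have $1-\hat K_0=\mathsf d/(\mathsf d+\hat g^2)$. So, if $E_-$ is close to $\beta_a$, the quotient $\mathsf p/(1-\hat K_0)$ is analytic and positive for real $\xi$ and $z\in Z$. By Lemma 3.2, $\hat K_0$ is holomorphic and rapidly decreasing in a strip. By compactness, the quotient has a holomorphic square root $\omega(\xi,z)$ in a smaller strip, positive on the real axis. The function $\omega$ and its $z$-derivatives are $O(1+|\xi|)$.

The multiplier $\omega(D)$ is a bijection on smooth twisted functions, and
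$$\omega(D)(1-K)\omega(D)=\mathsf p(D)-\omega(D)(\tilde K-K_0)\omega(D).$$
We can write $\omega(D)$ as $(1+D^2)^2$ composed with the convolution by an exponentially decreasing function. Applying such an operator in either variable preserves admissibility of a kernel, by Taylor's formula in $s$.

Now conjugate by $e^{i\theta_0x}$. By (3.3), $\ker(\mathcal P_h-hz)$ is isomorphic to the space of smooth solutions of
$$-f''+W_0f=Sf\tag{4.1}$$
such that
$$f(x+\ell)=e^{-i(F+\ell\theta_0)}f(x).\tag{4.2}$$
Here $S$ has a Hermitian admissible kernel with zero leading term. In particular $|S(x,x')|\le C\hbar e^{-3\eta|x-x'|}$ for some $\eta>0$. We move $E_-$ closer to $\beta_a$ so that $W_0\le\eta^2/4$ on $Z$.

### 4.2. The two-dimensional solution space

Let $\mathcal S$ be the space of solutions of (4.1) on $\mathbb R$ that are $O(e^{\eta|x|})$. For $f\in\mathcal S$ write $Y_f=(f,f')^{\mathsf T}$.

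**Lemma 4.1.** *For small $\hbar$ and every $x_0$, the map $f\mapsto Y_f(x_0)$ is an isomorphism from $\mathcal S$ onto $\mathbb C^2$. Moreover $Y_f'(x)=A^0(\hbar x)Y_f(x)$, where $A^0$ is admissible with leading term $\begin{pmatrix}0&1\\W_0&0\end{pmatrix}$.*

*Proof.* Translate $x_0=s/\hbar$ to the origin. For $\eta\le r\le2\eta$, let $X_r$ be the space of continuous functions with norm $\sup e^{-r|y|}|f(y)|$. The operator
$$Gf(y)=\int_0^y\frac{\sinh(\sqrt{W_0}\,(y-y'))}{\sqrt{W_0}}f(y')\,dy'$$
and its $z$-derivatives are bounded on $X_r$, because $|\operatorname{Re}\sqrt{W_0}|\le\eta/2$. The translated operator $S$ and its derivatives in $(s,z)$ are $O(\hbar)$ on $X_r$.

Equation (4.1) is equivalent to $(1+GS)f=f_0$, where $f_0''=W_0f_0$ and $f_0$ has the same Cauchy data as $f$. The Neumann series gives exactly one solution for each choice of Cauchy data. As a set, $X_\eta$ does not depend on $x_0$. This proves the first statement.

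The solutions with data $(1,0)$ and $(0,1)$ have bounded derivatives in $(s,z)$ with values in $X_\eta$. Expand the translated kernel of $S$ in $\hbar$. The coefficients and remainders grow polynomially in the base point, so they map $X_r$ into $X_{r'}$ for any $r'>r$. Inserting them in a finite Neumann series gives complete expansions of the two solutions in $X_{2\eta}$, with coefficients of the required weights.

Finally $f''(x_0)=W_0f(x_0)-Sf(x_0)$ is linear in $Y_f(x_0)$. This defines $A^0(s)$. It is periodic because $\mathcal S$ is invariant under translation by $\ell$, and admissible by the expansions just obtained. ∎

### 4.3. The conserved form

For $f_1,f_2\in\mathcal S$ put
$$B(x,x')=S(x,x')f_1(x')\overline{f_2(x)}-S(x',x)f_1(x)\overline{f_2(x')},$$
$$\mathcal J(f_1,f_2)=\big(f_1\overline{f_2'}-f_1'\overline{f_2}\big)(x_0)-\iint_{x<x_0<x'}B(x,x')\,dx\,dx'.$$
By (4.1) and the symmetry of $S$, the $x_0$-derivative of the first term is $\int B(x_0,x')\,dx'$. Since $B$ is antisymmetric, the double integral has the same derivative. So $\mathcal J$ is a skew-Hermitian form independent of $x_0$.

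Let $\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. By Lemma 4.1 and its proof,
$$\mathcal J(f_1,f_2)=Y_{f_2}(x)^*\,\mathsf JX(\hbar x)\,Y_{f_1}(x),$$
where $X=I+O(\hbar)$ is admissible and $X^*\mathsf J=\mathsf JX$. The square root $X^{1/2}$, defined by its power series, satisfies the same relation. Setting $\Xi_f=X^{1/2}Y_f$, we get $\mathcal J(f_1,f_2)=\Xi_{f_2}^*\mathsf J\,\Xi_{f_1}$.

Now $\Xi_f'=A\Xi_f$, where $A$ is admissible and has the same leading term as $A^0$. Since $\mathcal J$ is constant, $\mathsf JA$ is Hermitian. This means
$$A=i\vartheta I+\begin{pmatrix}A_1&A_2\\A_3&-A_1\end{pmatrix}$$
with real admissible $\vartheta,A_1,A_2,A_3$ and $A_2=1+O(\hbar)$. With primes denoting $x$-derivatives, put
$$y=A_2^{-1/2}e^{-i\int_0^x\vartheta}\,(\Xi_f)_1,\qquad A_4=A_1-\frac{A_2'}{2A_2},\qquad W=A_2A_3+A_4^2+A_4'.$$
Eliminating the second component of $\Xi_f$ gives $y''=Wy$. The map $f\mapsto y$ is an isomorphism from $\mathcal S$ onto the solutions of this equation.

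Solutions of (4.1)–(4.2) are bounded, so they lie in $\mathcal S$. Condition (4.2) corresponds to $y(x+\ell)=e^{-i\Phi}y(x)$, with
$$\Phi=F+\frac1\hbar\int_0^{2L}(\theta_0+\vartheta)\,ds .$$
Returning to the variable $s$, we have proved
$$\ker(\mathcal P_h-hz)\simeq\ker H(z).\tag{4.3}$$

### 4.4. End of the proof of Theorem 2.1

*Symmetries.* No step depends on the origin of $s$ or on the position of $\Gamma$ in the plane. This gives (iii) for rotations.

For the mirror image of $\Gamma$, the curvature is $k(-s)$ and the kernel is $\overline{K(-x,-x')}$. The map $f\mapsto\overline{f(-\cdot)}$ commutes with real Fourier multipliers and changes $\mathcal J$ into $-\overline{\mathcal J}$. With $R=\operatorname{diag}(1,-1)$, the matrices $X(s)$ and $A(s)$ become $R\overline{X(-s)}R$ and $-R\overline{A(-s)}R$. So $W(s)$ becomes $W(-s)$, and (iii) follows.

*Expansions.* The functions $W$ and $\vartheta$ are admissible, and $\vartheta=\hbar\theta_1(z)k+O(\hbar^2)$. The monomials of weight two are $k^2$ and $k'$. The behaviour under reflection excludes $k'$ from $W$. This gives (2.1). The values (2.3) are computed in the appendix.

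*Labels.* On periodic functions, $H(z)$ becomes $\Pi^2+W$ with $\Pi=\hbar D_s-\hbar\Phi/(2L)$. If $y$ is a normalized null vector, then $\|\Pi y\|^2\le(-W_0)_++C\hbar$. Hence
$$\langle\partial_zH\,y,y\rangle\le W_0'+2|\theta_0'|\sqrt{(-W_0)_+}+C\hbar^{1/2}.$$
For $z>\beta_a$, the inequalities $\xi_+'>0>\xi_-'$ say precisely that $W_0'+2|\theta_0'|\sqrt{-W_0}<0$. Near $\beta_a$ the same quantity is negative by (2.2). So the right side is negative on $Z$ for small $\hbar$.

Each $\nu_n$ therefore vanishes at most once, passing from positive to negative values. All $\nu_n(E_-)$ are positive because $W_0(E_-)>0$, and $\lambda_1(h)>hE_-$ by Lemma 3.1. Together with (4.3), this proves (i). ∎

*Proof of Corollary 2.2.* A second order equation has at most two independent solutions. By Floquet theory [Ea], $\nu_n=\nu_{n+1}$ holds exactly when $\Phi\in n\pi+2\pi\mathbb Z$ and the $n$-th spectral gap of the $2L$-periodic potential is closed. If the potential has period $2L/N$, that gap is closed whenever $N\nmid n$.

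For fixed $n$ and small $h$ we have $\nu_n(E)<0$, since $W_0(E)<0$. By (i), $\lambda_n(h)/h$ is then the unique zero of $\nu_n$, and it is continuous in $h$. So $\Phi(\lambda_n(h)/h)=|\Omega_1|/h+O(h^{-1/2})$ is continuous and tends to $+\infty$. It takes every large value. ∎

## 5. Single well estimates

Fix a cell $I=[\sigma,\sigma']$. Let $\mathsf e\le\mathsf e_*$ be the $n$-th Neumann eigenvalue of $-\varepsilon^2\partial_s^2+V$ on $I$, and $u$ a real normalized eigenfunction. Put $[s_-,s_+]=I\cap\{V\le\mathsf e\}$ and $\delta=\varepsilon\log^2(n+1)$. All constants below are independent of $n$.

**Lemma 5.1.** *We have $\mathsf e\ge c\varepsilon^2$. Near $\sigma$ and $\sigma'$, both $u$ and $u'$ are $O(e^{-c/\varepsilon})$. There is $p\in[s_-,s_+]$ with $u(p)^2\ge c\varepsilon$ such that the following holds for each fixed $M$.*

*Let $q$ be real and continuous, with $|q-(V-\mathsf e)|\le M\varepsilon^2(V+\mathsf e)$. Let $\tilde u$ solve $\varepsilon^2\tilde u''=q\tilde u$ with the same Cauchy data as $u$ at $\sigma$. Then:*

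*(i) on $[\sigma,s_-]$, the function $|u|$ is increasing and $\tilde u=(1+O(\varepsilon))u$;*

*(ii) $\tilde u(p)=(1+O(\delta))u(p)$ and $\|\tilde u-u\|_{L^2(\sigma,s_+)}=O(\delta)$;*

*(iii) a solution of $\varepsilon^2y''=qy$ with Cauchy data $(0,1)$ at a point of $[s_-,s_+]$ is $O(1)$ on $[s_-,s_+]$.*

*The analogous statements hold starting from $\sigma'$, with the same $p$.*

*Proof.* Write
$$Q=\frac{\mathsf e-V}{\varepsilon^2},\qquad\kappa=\frac{\sqrt{\mathsf e}}\varepsilon,\qquad\mathsf b=s_+-s_-,\qquad\mathsf n=\kappa\mathsf b,\qquad d(s)=\min_\pm|s-s_\pm|.$$
Assumption 2.3 implies
$$|Q(s)|\ge c\,\kappa^2d(s)/\mathsf b\qquad(s\in I).\tag{5.1}$$
For small $\mathsf e$, this follows from convexity near the zeros of $V$. Away from them, $V-\mathsf e\ge c$ while $\mathsf e/\mathsf b\le\max|V'|$. For $\mathsf e$ bounded below, (5.1) follows by compactness, since $V'(s_\pm)\ne0$.

*Step 1: scales.* Poincaré's inequality gives $\mathsf e\ge c\varepsilon^2$, since $V\not\equiv0$. At least half of the mass of $u$ lies in $\{V\le2\mathsf e\}$, a set of length $O(\mathsf b)$ by (5.1). Also $\|u\|_\infty^2\le C(1+\|u'\|)\le C\kappa$. Hence $\mathsf n\ge c$.

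On the middle third $I_*$ of $[s_-,s_+]$ we have $Q\ge c\kappa^2$. Since $u$ has $n-1$ zeros, Sturm comparison gives $\mathsf n\le Cn$. Put $d_*=\frac12\mathsf b(1+\mathsf n)^{-2/3}$.

*Step 2: the allowed region.* Let $s_0$ be a zero of $V$. For a real solution of $y''+Qy=0$, set $N_y=y'^2+Qy^2$. Then $N_y'=Q'y^2$ and $(N_y/Q)'=-Q'y'^2/Q^2$. So, moving away from $s_0$ inside $(s_-,s_+)$, $N_y$ decreases and $N_y/Q$ increases.

Let $y_1,y_2$ have Cauchy data $(\kappa^{-1/2},0)$ and $(0,\kappa^{1/2})$ at $s_0$, and put $\rho^2=y_1^2+y_2^2$. Then $|y_i'|\le\kappa^{1/2}$ and $y_i^2\le\kappa/Q$. Use the second bound where $d\ge d_*$, and integrate the first where $d\le d_*$. This gives, on $[s_-,s_+]$,
$$\rho^2\le\frac{C\mathsf b}{\kappa(d+d_*)}\le C,\qquad\int_{s_-}^{s_+}\rho^2\le C\,\frac{\mathsf b}\kappa\log(n+1).\tag{5.2}$$

Write $u=\mathbf a\cdot(y_1,y_2)$. Then $N_u(s_0)=\kappa|\mathbf a|^2$, so $u'^2+\kappa^2u^2\ge c\kappa|\mathbf a|^2$ on $I_*$. Since $|u''|\le\kappa^2|u|$ there and $|I_*|\ge c/\kappa$, interpolation gives $\int_{I_*}u'^2\le C\kappa^2\int_{I_*}u^2$. Therefore
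$$1\ge\int_{I_*}u^2\ge c\,|\mathbf a|^2\mathsf b/\kappa,\tag{5.3}$$
and some $p\in I_*$ satisfies $u(p)^2\ge c|\mathbf a|^2/\kappa\ge c|\mathbf a|^2\rho(p)^2$.

The maximum of $|u|$ is attained in $[s_-,s_+]$, so (5.2) and $\|u\|=1$ give $|\mathbf a|\ge c$. Hence $u(p)^2\ge c\varepsilon$.

*Step 3: the forbidden region.* On $[\sigma,s_-]$, the function $u'/u$ solves a Riccati equation and starts from $0$. By comparison, $0\le u'/u\le C/\varepsilon$. Also $u'/u\ge\kappa_s\tanh(\kappa_s(\cdot-\sigma))$ on $[\sigma,s]$, where
$$\kappa_s^2=\inf_{[\sigma,s]}|Q|\ge c\kappa^2d(s)/\mathsf b .$$
Since $V-\mathsf e\ge c$ near $\sigma$, this gives the exponential smallness there. It also gives $\int_\sigma^su^2\le Cu(s)^2/\kappa_s$. An integration by parts gives $\int_\sigma^s(V-\mathsf e)u^2\le\varepsilon^2u(s)u'(s)$. Thus
$$P(s):=u(s)^{-2}\int_\sigma^s(V+\mathsf e)u^2\le C\varepsilon+C\varepsilon\sqrt{\mathsf e\mathsf b/d(s)},$$
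and $\int_\sigma^{s_-}P\le C\varepsilon$. Splitting the integral at $s_--d_*$ gives $P(s_-)\le C(\varepsilon+\mathsf ed_*)$. By (5.2), $P(s_-)\rho(s_-)^2\le C\varepsilon$.

*Step 4: the perturbation.* Let $\varpi=(q-V+\mathsf e)/\varepsilon^2$. On $[\sigma,s_-]$, the ratio $f=\tilde u/u$ satisfies $(u^2f')'=\varpi u^2f$. So $|f'|\le MP\sup|f|$, which proves (i).

On $[s_-,s_+]$, define $\tilde{\mathbf a}(s)$ by $\tilde u=\tilde{\mathbf a}\cdot(y_1,y_2)$ and $\tilde u'=\tilde{\mathbf a}\cdot(y_1',y_2')$. At $s_-$,
$$|\tilde{\mathbf a}-f\mathbf a|=|f'u|\,\rho\le CP\rho^2|\mathbf a|\le C\varepsilon|\mathbf a|.$$
Moreover $|\tilde{\mathbf a}'|\le|\varpi|\rho^2|\tilde{\mathbf a}|$, and $\int|\varpi|\rho^2\le C\varepsilon\log(n+1)$ by (5.2). Gronwall's lemma yields
$$|\tilde u-u|\le C\varepsilon\log(n+1)\,|\mathbf a|\,\rho\qquad\text{on }[s_-,s_+].$$
With (5.2), (5.3) and the choice of $p$, this proves (ii). The same Gronwall bound shows that the solution in (iii), started at $s'$, is $O(\rho(s)\rho(s'))=O(1)$. ∎

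## 6. Interaction matrix and tunneling

### 6.1. The energy window

For $z=\beta_a+O(\hbar)$ we use the variable
$$\mathcal E=-\hbar^{-1}\big(W_0(z)+\hbar W_1(z)k_{\max}+\hbar^2W_2(z)k_{\max}^2\big).$$
By (2.2) and (2.3),
$$z=\beta_a+\hbar(M_3k_{\max}+c_2\mathcal E)+O(\hbar^2),\qquad\frac{dz}{d\mathcal E}=c_2\hbar\,(1+O(\hbar)).\tag{6.1}$$
Since $|k-k_{\max}|\le CV$, expansion (2.1) gives $\hbar^{-1}H=-\varepsilon^2\partial_s^2+q$, with
$$q=V-\mathcal E+r,\qquad|r|\le C\varepsilon^2(V+\varepsilon^2),\qquad\partial_{\mathcal E}r=O(\varepsilon^2).\tag{6.2}$$
The $s$-derivatives of $q$ are bounded, and $\partial_{\mathcal E}\Phi=O(1)$.

Let $\mathcal I=[\mathcal E_-,\mathcal E_+]$ with $\mathcal E_\pm=\mathsf e_1\pm M\varepsilon^2\mathsf e_1$, where $M$ is large and fixed. On each cell, $|r|\le C\varepsilon^2\mathfrak L_j$ in the sense of forms. So at $\mathcal E_-$, Neumann bracketing and (2.5) show that $H$ has at most $m_0$ non-positive eigenvalues.

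At $\mathcal E_+$, use as test functions the first $n_j$ eigenfunctions of each $\mathfrak L_j$, cut off near the endpoints. The cutoff errors are exponentially small by Lemma 5.1, so $H$ has at least $m_0+N$ negative eigenvalues.

By Theorem 2.1(i), the eigenvalues $\lambda_{m_0+1},\dots,\lambda_{m_0+N}$ correspond to points $\mathcal E_1\le\dots\le\mathcal E_N$ of $\mathcal I$. Then (6.1) gives their asymptotics. Inserting (6.1) in (2.1) gives $\Phi=2Lf_a+O(\hbar)$ on $\mathcal I$.

### 6.2. The matrix

For $\mathcal E\in\mathcal I$, Lemma 5.1 applies to $q$ in every cell. Let $p_j\in I_j$ be the points it provides, with $p_{j+N}=p_j+2L$. In the symmetric cases we choose them symmetrically.

On $[p_j,p_{j+1}]$, let $\mathsf c$ and $\mathsf s$ solve $\varepsilon^2y''=qy$ with Cauchy data $(1,0)$ and $(0,1)$ at $\sigma_j$. By Lemma 5.1,
$$\mathsf c(p_j)=\frac{u_j(p_j)}{u_j(\sigma_j)}(1+O(\delta)),\qquad\mathsf c(p_{j+1})=\frac{u_{j+1}(p_{j+1})}{u_{j+1}(\sigma_j)}(1+O(\delta)).\tag{6.3}$$
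Both numbers are exponentially large. Near $\sigma_j$, the Liouville–Green approximation [Ol, Ch. 6] gives
$$\mathsf c(s)=\Big(\frac{q(\sigma_j)}{q(s)}\Big)^{1/4}\cosh\Big(\frac1\varepsilon\int_{\sigma_j}^s\sqrt q\Big)\big(1+O(\varepsilon)\big).\tag{6.4}$$

Let $R=\mathsf s/\mathsf c$, $R_0=R(p_j)$ and $R_1=R(p_{j+1})$. Between the two turning points adjacent to $\sigma_j$ we have $R'=\mathsf c^{-2}$. By Lemma 5.1(i), $\mathsf c$ is exponentially large there outside any fixed neighborhood of $\sigma_j$.

In an allowed region, $R(s)-R(s')=G(s,s')/(\mathsf c(s)\mathsf c(s'))$, where $G(\cdot,s')$ is the solution in Lemma 5.1(iii). So the two allowed regions contribute an exponentially small amount to $R_1-R_0$. Integrating $\mathsf c^{-2}$ with (6.4), we obtain
$$R_1-R_0=\frac{2\varepsilon}{\sqrt{V(\sigma_j)-\mathsf e_1}}\big(1+O(\varepsilon)\big).\tag{6.5}$$
In particular, the Dirichlet problem on $[p_j,p_{j+1}]$ is uniquely solvable.

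Let $\psi_j$ be the continuous function supported in $[p_{j-1},p_{j+1}]$ that solves the equation on both halves and satisfies $\psi_j(p_j)=u_j(p_j)$. On $[p_j,p_{j+1}]$,
$$\psi_j=\frac{u_j(p_j)}{\mathsf c(p_j)}\,\frac{R_1\mathsf c-\mathsf s}{R_1-R_0},\qquad\psi_{j+1}=\frac{u_{j+1}(p_{j+1})}{\mathsf c(p_{j+1})}\,\frac{\mathsf s-R_0\mathsf c}{R_1-R_0}.$$

The function $\mathsf s-R_0\mathsf c$ is $O(1)$ on $[p_j,\sigma_j]$. In the allowed region it equals $G(\cdot,p_j)/\mathsf c(p_j)$. In the forbidden region it equals $\mathsf c\,(R-R_0)$, and we use $R'=\mathsf c^{-2}$ with the monotonicity in Lemma 5.1(i). Likewise $R_1\mathsf c-\mathsf s=O(1)$ on $[\sigma_j,p_{j+1}]$.

The prefactors $u_j(p_j)/\mathsf c(p_j)$ are exponentially small. Extending $u_j$ by zero, we conclude from Lemma 5.1(ii) that
$$\|\psi_j-u_j\|_{L^2(\mathbb R)}=O(\delta).\tag{6.6}$$

Let $\mathfrak t(y_1,y_2)=\int(\varepsilon^2y_1'y_2'+qy_1y_2)$, and define
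$$d_j=\mathfrak t(\psi_j,\psi_j),\qquad\tilde w_j=-\mathfrak t(\psi_j,\psi_{j+1}).$$
Integration by parts turns $\tilde w_j$ into a Wronskian. By (6.3) and (6.5),
$$\tilde w_j=\frac{\varepsilon^2\,u_j(p_j)\,u_{j+1}(p_{j+1})}{\mathsf c(p_j)\,\mathsf c(p_{j+1})\,(R_1-R_0)}=w_j\big(1+O(\delta)\big).$$

Every element of $\ker H$ has the form $y=\sum_{j\in\mathbb Z}e^{-ij\Phi/N}y_j\psi_j$ with $y_{j+N}=y_j$. Conversely, such a function lies in $\ker H$ exactly when $\mathfrak t(y,\psi_j)=0$ for all $j$. Hence $\ker H\simeq\ker\mathsf M(\mathcal E)$, with $\mathsf M(\mathcal E)$ given by (2.7).

### 6.3. Proof of Theorem 2.4

The function $\partial_{\mathcal E}\psi_j$ vanishes at all the points $p_i$. Therefore
$$\partial_{\mathcal E}\,\mathfrak t(\psi_j,\psi_{j'})=\int\partial_{\mathcal E}q\;\psi_j\psi_{j'}.$$
The $\tilde w_j$ are exponentially small and $\partial_{\mathcal E}\Phi=O(1)$. By (6.2) and (6.6),
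$$\partial_{\mathcal E}\mathsf M=-I+O(\delta)\quad\text{on }\mathcal I .$$
So each eigenvalue of $\mathsf M$ decreases with slope $-1+O(\delta)$ and vanishes at most once. Section 6.1 provides $N$ zeros, counted with multiplicity. It follows that $\lambda_i(\mathsf M(\mathcal E_i))=0$ for each $i$.

Integrating the slope of $\lambda_{i+1}(\mathsf M)$ from $\mathcal E_i$ to $\mathcal E_{i+1}$ gives
$$\mathcal E_{i+1}-\mathcal E_i=\big(\lambda_{i+1}(\mathsf M(\mathcal E_i))-\lambda_i(\mathsf M(\mathcal E_i))\big)\big(1+O(\delta)\big).$$
With (6.1), this is (2.6) for $\mathsf M=\mathsf M(\mathcal E_i)$. All eigenvalues of this matrix are $O(|\mathcal I|)$, so $d_j=O(\varepsilon^2\mathsf e_1)$. The symmetry statements follow from Theorem 2.1(iii) and the choice of the $p_j$. ∎

### 6.4. Proof of Corollary 2.5

For $N=2$, the gap of $\mathsf M$ is
$$\Big((d_1-d_2)^2+4\big|\tilde w_1e^{-i\Phi/2}+\tilde w_2e^{i\Phi/2}\big|^2\Big)^{1/2}.$$
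This gives (a) and (b).

For (c), let $m=n-1$ and $\varphi(s)=|\int_{s_*}^s\sqrt V|$. We use the WKB approximation for a non-degenerate well [HS, §§3 and 5]. It states that $\mathsf e_2=(2m+1)g_a\varepsilon+O(\varepsilon^2)$ and that, locally uniformly in $(0,L)\setminus\{s_*\}$,
$$u_2(s)^2=\varepsilon^{-m-1/2}\big(U(s)^2+O(\varepsilon)\big)e^{-2\varphi(s)/\varepsilon}.$$
The boundary condition does not affect this interior estimate. The amplitude solves $2\varphi'U'+\varphi''U=(2m+1)g_aU$, and near $s_*$
$$U(s)^2\sim\sqrt{g_a/\pi}\,\frac{(2g_a)^m}{m!}(s-s_*)^{2m}.$$
Integrating this equation up to $\sigma_1=0$ and $\sigma_2=L$ gives
$$U(\sigma_j)^2\sqrt{V(\sigma_j)}=\sqrt{g_a/\pi}\;\frac{\Lambda_j}{m!}\Big(\frac{2\Lambda_j^2}{g_a}\Big)^m .$$

Near $\sigma_j$, the function $u_2/u_2(\sigma_j)$ has the form (6.4) with $q=V-\mathsf e_2$. Comparing the two formulas at a fixed interior point shows that $|u_2(\sigma_j)|$ is twice the WKB value, up to a factor $1+O(\varepsilon)$. Inserting this in the definition of $w_j$ proves (2.8). ∎

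## 7. Conclusion and open problems

Theorem 2.1 needs no hypothesis on the smooth edge. It turns questions about eigenvalues below $Eh$, at any level of precision, into questions about a Hill equation.

The explicit formulas of Theorem 2.4 are less general. They require Assumption 2.3 and the resonance of all the wells. We have not worked out tunneling through non-resonant wells, or energies near the top of a barrier, although Theorem 2.1 covers both situations.

The estimates are not uniform as $E\to|a|$, where one of the two momenta escapes to infinity. Edges with corners are also outside the method. Finally, the proofs use the flat model only through Section 2.1 and the Dirichlet bound in Section 3.2. The de Gennes model has the same properties, so we expect the same results for the Neumann problem of [BHR]. We have not written out that case.

## Appendix: the first order coefficients

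Since $W_1$ and $\theta_1$ do not depend on $\Gamma$, we compute them on the unit circle. By rotation invariance, $W$ and $\vartheta$ are then constant in $s$. An eigenfunction $v=e^{i\xi x}\phi(\tau)$ with eigenvalue $hz$ corresponds to a non-zero multiple of $y=e^{i(\xi-\theta_0-\vartheta)x}$. Hence
$$(\xi-\theta_0-\vartheta)^2+W=0.\tag{A.1}$$
The momenta $\xi$ allowed by (3.1) form a shifted lattice of step $\hbar$.

By (3.2), the operator acting on $\phi$ is
$$\mathfrak h_a[\xi]+\hbar\big(\partial_\tau+2\tau(\xi+b_a\tau)^2-b_a\tau^2(\xi+b_a\tau)\big)+\cdots .$$
The expectation of the bracket in the state $\phi_\xi$ is $m_a(\xi)$. A truncated two-term quasimode therefore gives an eigenvalue in this angular sector with
$$z=\mu_a(\xi)+\hbar m_a(\xi)+O(\hbar^2),$$
uniformly for allowed $\xi$ near $\zeta_a$.

Insert this in (A.1) and use $\mathsf p(\xi,\mu_a(\xi))=0$. The allowed momenta become dense as $\hbar\to0$, so the terms of order $\hbar$ give
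$$\big(W_0'-2(\xi-\theta_0)\theta_0'\big)m_a(\xi)-2(\xi-\theta_0)\theta_1+W_1=0$$
for all $\xi$ near $\zeta_a$, the coefficients being evaluated at $z=\mu_a(\xi)$. Setting $\xi=\zeta_a$ gives $W_1(\beta_a)=M_3/c_2$. Differentiating at $\zeta_a$, where $\mu_a'=0$, gives
$$2\theta_1=W_0'\,m_a'(\zeta_a)-2\theta_0'M_3 .$$
With (2.2), this proves (2.3). ∎
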